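\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tchi}{\tilde{\chi}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dir}{dir}

\title[The Complexity of the M\"obius Function]{The Complexity of the M\"obius Function of Factor Order and of Principal Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the patterns $\beta$ according to the complexity of the M\"obius function on $\beta$-avoiding permutations. For seven patterns, a polynomial time algorithm follows from work of Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson. We prove that the problem is \#P-hard for every other pattern. It is hard already for $321$-avoiding permutations and for skew-merged permutations, where containment can be tested in polynomial time. Every finitely generated abelian group occurs as a homology group of an interval in each of these classes. The proof encodes a simplicial complex in an interval of generalized factor order and then carries the encoding over to permutations. It also shows that the M\"obius function of generalized factor order is \#P-hard over every finite alphabet which is not an antichain.
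\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Bj\"orner~\cite{Bj93} found a short recursion for the M\"obius function of factor order, and Willenbring~\cite{Wi13} extended it to words whose letters come from a rooted forest. The extended formula is far more complicated. Willenbring asked whether it can be simplified and what can be said about the topology of the intervals. Much of the interest in such posets of words comes from Wilf's problem~\cite{Wf02} of finding the M\"obius function of permutations ordered by pattern containment. Our main result identifies, among the classes defined by one forbidden pattern, all those on which this function can be computed efficiently, assuming \#P-hard problems cannot. The obstruction in the remaining classes comes from generalized factor order.

Let $P$ be a poset and let $P^*$ be the set of finite words over $P$. An \emph{embedding} of $u$ into $w$ places $u$ on consecutive positions of $w$ so that each letter of $u$ is less than or equal to the corresponding letter of $w$. In \emph{generalized factor order}, $u\leq w$ when such an embedding exists. \emph{Ordinary factor order} is the case where $P$ is an antichain. For example, over the positive integers $\PP$ there are two embeddings of $121$ into $1221$.

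We regard a permutation as a set of points in the plane, no two on a horizontal or vertical line. An \emph{embedding} of $\sigma$ into $\pi$ is an injection preserving both the horizontal and the vertical order, and $\sigma\leq\pi$ when there is one. A \emph{class} is a lower order ideal of this poset. We write $\Av(\beta_1,\ldots,\beta_k)$ for the class of permutations containing none of the $\beta_i$, and we call $\Av(\beta)$ a \emph{principal class}.

For $u<w$ in either poset, the \emph{order complex} $\Delta(u,w)$ consists of the chains in the open interval $(u,w)$. The M\"obius function satisfies $\mu(u,w)=\tchi(\Delta(u,w))$, where $\tchi(K)=\sum_{F\in K}(-1)^{|F|-1}$ is the reduced Euler characteristic. All complexes contain the empty face, and homology has integer coefficients. By \emph{computing $\mu$ on} a class we mean finding $\mu(\sigma,\pi)$ when $\sigma$ and $\pi$ in the class are both given as input. Hardness refers to polynomial time Turing reductions.

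The two algorithms we need are the following.

\begin{Thm}[\cite{Bj93,BJJS11}]
\label{known}
The M\"obius function can be computed in polynomial time in ordinary factor order, and also on the class $\Av(2413,3142)$ of separable permutations.
\end{Thm}

The second statement, due to Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson, extends the work of Sagan and Vatter~\cite{SV06} on layered permutations. Its authors left open whether there are such algorithms for more general classes. Later work includes a general formula of Smith~\cite{Sm17}, conditions forcing $\mu$ to vanish~\cite{BJKM19}, lower bounds on its growth~\cite{JKKT20,Ma20}, and the study of connectivity and shellability in~\cite{MS15}. Our main theorem settles the algorithmic question for principal classes.

\begin{Thm}
\label{main}
Computing $\mu$ on $\Av(\beta)$ takes polynomial time if
$$\beta\in\{1,\,12,\,21,\,132,\,213,\,231,\,312\},$$
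and is \#P-hard for every other permutation $\beta$. It is also \#P-hard on $\Av(2143,2413,3412)$. In each of these hard classes, every finitely generated abelian group is a homology group of some $\Delta(\sigma,\pi)$.
\end{Thm}

The closest earlier result is a theorem of Jel\'inek and Kyn\v{c}l~\cite{JK17}. They found the same seven patterns to be the tractable cases of deciding whether $\sigma\leq\pi$, when $\sigma\in\Av(\beta)$ and $\pi$ is unrestricted. That theorem does not account for ours. When $\pi$ also lies in $\Av(321)$, or in the class $\Av(2143,3412)$ of skew-merged permutations, containment can be decided in polynomial time~\cite{ALLV16,GV09}.

For words we obtain a similar classification.

\begin{Thm}
\label{mainwords}
Let $P$ be $\PP$ or a finite poset. Computing $\mu$ in generalized factor order on $P^*$ takes polynomial time if $P$ is an antichain, and is \#P-hard otherwise.
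\end{Thm}

So Willenbring's formula has no simplification which can be evaluated in polynomial time, unless the same is true of every \#P function. Both hardness proofs start from a theorem of Roune and S\'aenz-de-Cabez\'on.

\begin{Thm}[{\cite[Theorem 1]{RS13}}]
\label{euler}
It is \#P-hard to compute $\tchi(K)$ for a simplicial complex $K$ given by its vertices and facets.
\end{Thm}

We now describe how the M\"obius values will be found. Let $u<w$ in a locally finite poset. Suppose we have a finite set $\Omega$ of \emph{sites} and an order-reversing map $T\mapsto w_T$ from the subsets of $\Omega$ to the poset, with $w_\emptyset=w$ and $w_T<w$ for $T\neq\emptyset$. Each $v\leq w$ determines a simplicial complex
$$\Gamma(v)=\{T\subseteq\Omega: v\leq w_T\}.$$
The sum of $\mu(u,v)$ over $u\leq v\leq w_T$ is $1$ if $w_T=u$ and $0$ otherwise. Multiplying by $(-1)^{|T|}$ and summing over $T$ gives
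\begin{equation}
\label{identity}
\mu(u,w)=\sum_{T:\,w_T=u}(-1)^{|T|}+\sum_{u\leq v<w}\mu(u,v)\,\tchi(\Gamma(v)).
\end{equation}
This way of expressing $\mu$ is not new. Formulas of the same kind appear in Smith's papers~\cite{Sm17,Sm19} and in~\cite{BJKM19}.

For example, take the interval $[121,1221]$ from~\cite{Wi13}. Let $\Omega=\{1,2,3,4\}$, and form $w_T$ by lowering the $2$'s and deleting the $1$'s at the positions in $T$. Then $w_T=121$ for $T=\{1,2\}$ and $T=\{3,4\}$. These two sets are the facets of $\Gamma(121)$, and $\Gamma(v)$ is a point for each $v$ in the open interval. Thus $\mu(121,1221)=2+1=3$.

Our intervals will be arranged so that the last sum in~(\ref{identity}) runs over the nonfaces of a prescribed complex.

\begin{Prop}
\label{tool}
Let $O$ be a finite set, and let $L$ be a simplicial complex of subsets of $O$ with at least one vertex. Assume the following.
\begin{enumerate}
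\item There is an element $v_O<w$ and an isomorphism $S\mapsto v_S$ from the lattice of subsets of $O$ onto $[u,v_O]$.
\item There are two sites such that, for every $S\notin L$, the complex $\Gamma(v_S)$ is the disjoint union of two simplices, one containing each of these sites.
\item For every other $v\in[u,w)$, the complex $\Gamma(v)$ is acyclic.
\item Exactly $j\geq0$ sets $T$ satisfy $w_T=u$, and they all have the same size $r\geq|O|+4$.
\end{enumerate}
Then $\mu(u,w)=\tchi(L)+(-1)^rj$. Moreover, $\tH_i(\Delta(u,w))$ is isomorphic to $\tH_{i-2}(L)$ for $i\neq r-2$, and to $\ZZ^j$ for $i=r-2$.
\end{Prop}

The formula for $\mu$ follows from~(\ref{identity}), since $\sum_{S\notin L}(-1)^{|S|}=\tchi(L)$. It is all that the hardness results require. The statement about homology is proved in Appendix~\ref{homology}.

In Section~\ref{words} we construct the required words and prove Theorem~\ref{mainwords}. Section~\ref{frames} turns these words into permutations, using any periodic sequence of points of a suitable kind. In Section~\ref{classes} we choose two such sequences and prove Theorem~\ref{main}. Section~\ref{open} lists some questions which remain.

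\section{Generalized Factor Order}
\label{words}

In this section and the next, $[x,y]$ denotes an interval of integers when $x$ and $y$ are integers. Sums and differences of sets of integers are taken elementwise.

Fix a simplicial complex $K$ with facets $F_1,\ldots,F_n$, and choose $R\geq3$ so that its vertices can be taken to lie in $[1,R-2]$. Put
$$b=3R(n+1),\qquad s=10b,\qquad M=[4b,\,4b+R].$$
We record the facets in the set
$$H=[40b,\,41b-1]\setminus\bigcup_{k=1}^n\bigl(40b+3Rk+(F_k\cup\{0,R\})\bigr).$$
Call the $n$ sets in this union \emph{blocks}. Points of different blocks are at least $2R$ apart. The first $R$ and the last $R$ elements of $[40b,41b-1]$ belong to $H$. The top word of our interval will have its $2$'s at the positions
$$W=\{0\}\cup M\cup(M+M)\cup\bigl([10b,80b]\setminus H\bigr)\cup(80b+M)\cup\{90b\}.$$
The sparse parts at the two ends of $W$ are there to restrict how other words can slide along this one. Finally, let
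$$V=W\cap(W-s),\qquad X=\{x\in V: x+M\subseteq W\},\qquad O=V\setminus X,$$
and for $S\subseteq O$ define the set of \emph{shifts}
$$J(S)=\{d\in[0,s]:(X\cup S)+d\subseteq W\}.$$

\begin{Lem}
\label{sets}
These sets have the following properties.
\begin{enumerate}
\item $O=H-M$. In particular, $|O|\leq b+R$.
\item $W=X\cup(X+s)$.
\item $J(S)=\{0,s\}\cup\{d\in M:S+d\subseteq W\}$.
\item Suppose $I\subseteq[0,s]$ has elements $d_0$ and $d_1$ such that $d-d_0\in W$ and $90b+d-d_1\in W$ for all $d\in I$. Then $|I|=1$ or $\{0,s\}\subseteq I$.
\end{enumerate}
\end{Lem}

\begin{proof}
From the definition of $W$ we read off
$$V=\{0\}\cup M\cup(M+M)\cup\bigl([10b,70b]\setminus(H\cup(H-s))\bigr)\cup(70b+M)\cup\{80b\}.$$
Adding $M$ to the first three and the last two parts gives $M$, $M+M$, $[12b,12b+3R]$, $[78b,78b+2R]$ and $80b+M$, all of which lie in $W$. For $x$ in the remaining part we have $x+M\subseteq[10b,80b]$, so $x\in O$ exactly when $x+M$ meets $H$. Since $H-M\subseteq[36b-R,37b-1]\subseteq V$, this proves (1).

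It follows that $X$ contains $[10b,29b]$, $[41b,70b]$, $70b+M$ and $80b$. Every element of $W\setminus X$ lies in $[30b,37b]$, $[70b,80b]$, $80b+M$ or $\{90b\}$, and hence in $X+s$. Since $X\subseteq V$, we obtain (2).

If $d\in J(S)$ then $80b+d\in W$, which forces $d\in\{0,s\}\cup M$. The shifts $0$ and $s$ are always allowed because $X\cup S\subseteq V$. Also $X+M\subseteq W$, and (3) follows.

For (4), note that $0$ and $90b$ are the least and greatest elements of $W$. Hence $d_0=\min I$ and $d_1=\max I$. Their difference $\delta\in[0,s]$ satisfies $\delta\in W$ and $90b-\delta\in W$. If $\delta$ is neither $0$ nor $s$, the first condition puts it in $[4b,4b+R]\cup[8b,8b+2R]$ and the second puts it in $[6b-R,6b]$. These sets are disjoint.
\end{proof}

The sets $S$ which admit a shift other than $0$ and $s$ form the complex
$$L=\{S\subseteq O: S+d\subseteq W\text{ for some }d\in M\}.$$
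Our next lemma shows that it has the homology of a double suspension of $K$. In particular it has a vertex.

\begin{Lem}
\label{complex}
We have $\tH_i(L)\cong\tH_{i-2}(K)$ for all $i$. Hence $\tchi(L)=\tchi(K)$.
\end{Lem}

\begin{proof}
For an integer $t$, let $A(t)=\{e\in[0,R]:t+e\notin H\}$. A set $S\subseteq O$ belongs to $L$ exactly when some $e\in[0,R]$ lies in $A(x+4b)$ for all $x\in S$. As $x$ runs over $O$, the number $t=x+4b$ runs over all integers for which $[t,t+R]$ meets $H$. By Dowker's theorem on the two complexes of a relation~\cite[Theorem 10.9]{Bj95}, $L$ is homotopy equivalent to the complex $N$ generated by the sets $A(t)$ for these $t$.

The values $t=40b-R$ and $t=41b-1$ give the faces $[0,R-1]$ and $[1,R]$. The value $t=40b+3Rk$ is allowed because $R-1\notin F_k$, and it gives $F_k\cup\{0,R\}$. Any $A(t)$ contained in neither of the first two faces has $t\notin H$ and $t+R\notin H$. Since $[t,t+R]$ meets $H$, and $H$ contains the first $R$ and the last $R$ elements of $[40b,41b-1]$, both $t$ and $t+R$ lie in that interval. So they lie in blocks, and they must be the two ends of the same block. Thus the faces we listed generate $N$.

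The first two faces generate a cone with apex $1$. The faces $F_k\cup\{0,R\}$ generate a cone with apex $0$. These cones intersect in the suspension of $K$, with poles $0$ and $R$. The Mayer--Vietoris sequence completes the proof.
\end{proof}

We can now define the words. Let $w$ occupy the positions $[-10b,100b]$, with the letter $2$ on $W$ and the letter $1$ elsewhere. Let $B=[-10b,90b]$. For $S\subseteq O$, let $v_S$ occupy the positions $B$, with the letter $2$ on $X\cup S$ and the letter $1$ elsewhere. Put $u=v_\emptyset$. The embeddings of $v_S$ into $w$ are the translations by the shifts $d\in J(S)$. We call $B+d$ the \emph{window} of the shift $d$. Notice that every window contains $W$.

Let the set $\Omega$ of sites consist of $W$ together with the first and last positions of $w$. Form $w_T$ by lowering each $2$ in $T$ to a $1$ and deleting each end letter in $T$. An embedding of a word into $w$ \emph{fills} a site if it places there the same letter that $w$ has. Then $v\leq w_T$ exactly when some embedding of $v$ fills no site of $T$. So $\Gamma(v)$ is generated by the sets of unfilled sites of the embeddings of $v$.

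We state the next lemma in a form which will also apply to permutations.

\begin{Lem}
\label{nerve}
Let $S\subseteq O$, and let $\Gamma$ be generated by sets $\Omega\setminus\Phi_d$ for $d\in J(S)$. Suppose that $\Phi_0\cup\Phi_s=\Omega$, that only $\Phi_0$ contains the first site, and that only $\Phi_s$ contains the last site. If $S\in L$, then $\Gamma$ is contractible. Otherwise $\Gamma$ is the disjoint union of two simplices, one containing the first site and the other the last.
\end{Lem}

\begin{proof}
A collection of these simplices has a common vertex exactly when it does not include both $d=0$ and $d=s$. If $S\in L$, their nerve is therefore a cone whose apex is any $d\in J(S)\cap M$. The nerve theorem~\cite[Theorem 10.6]{Bj95} shows that $\Gamma$ is contractible. If $S\notin L$, then $J(S)=\{0,s\}$ by Lemma~\ref{sets}(3).
\end{proof}

By Lemma~\ref{sets}(2), this applies to $\Gamma(v_S)$, with $\Phi_d$ the set of sites filled by the shift $d$. It remains to dispose of the other words in the interval.

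\begin{Prop}
\label{otherwords}
If $u\leq v<w$ and $v$ is not one of the words $v_S$, then $\Gamma(v)$ is a cone.
\end{Prop}

\begin{proof}
A site filled by no embedding of $v$ is an apex of $\Gamma(v)$. So suppose every site is filled by some embedding. Fix an embedding of $u$ into $v$, and number the positions of $v$ so that this copy of $u$ occupies $B$. The embeddings of $v$ into $w$ are then the translations by the elements of some set $I\subseteq[0,s]$.

Let $d_0\in I$ fill the site $0$. The $2$ which it places there is sent to $d-d_0$ by the translation $d$. Hence $d-d_0\in W$ for all $d\in I$. Similarly, if $d_1$ fills the site $90b$, then $90b+d-d_1\in W$ for all $d\in I$. Now apply Lemma~\ref{sets}(4). If $|I|=1$, a single embedding fills every site, so $v=w$. If $\{0,s\}\subseteq I$, then $v$ has no positions outside $B$ and all its $2$'s lie in $V$, so $v=v_S$ for some $S$. Both cases were excluded.
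\end{proof}

\begin{Thm}
\label{wordthm}
The words $u$ and $w$ satisfy $\mu(u,w)=\tchi(K)$, and
$$\tH_i(\Delta(u,w))\cong\tH_{i-4}(K)\quad\text{for all }i.$$
\end{Thm}

\begin{proof}
Words of equal length are compared letter by letter, which gives hypothesis (1) of Proposition~\ref{tool}. Hypotheses (2) and (3) follow from Lemma~\ref{nerve} and Proposition~\ref{otherwords}. Since $|w|-|u|=s>2$, no $w_T$ equals $u$, and (4) holds with $j=0$ and any large $r$. Now use Lemma~\ref{complex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainwords}]
The antichain case is part of Theorem~\ref{known}. Otherwise, choose a minimal element of $P$ and an element covering it, and call them $1$ and $2$. Suppose $u\leq v\leq w$ in $P^*$, and compose the two embeddings. The letters of $v$ inside the window lie between $1$ and $2$, and those outside it are at most $1$. So the interval $[u,w]$ is the one we have studied. The words can be written down in polynomial time from the facets of $K$, as $|w|=110b+1$. Theorems~\ref{euler} and~\ref{wordthm} give the result.
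\end{proof}

For example, let $K$ be the triangulation of the real projective plane with $6$ vertices and $10$ facets. Taking $R=8$ gives a word $w$ of length $29041$ for which the only nonzero reduced homology group of $\Delta(u,w)$ is $\tH_5\cong\ZZ/2\ZZ$.

\section{Permutations Built on Periodic Frames}
\label{frames}

A pattern need not occupy consecutive positions of a permutation, so pattern containment resembles subword order more than factor order. To force consecutiveness, we will write our words along a rigid chain of points.

For points $p$ and $p'$, let $\dir(p,p')\in\ZZ/4\ZZ$ be $0$, $1$, $2$ or $3$ according as $p'$ is northeast, northwest, southwest or southeast of $p$. Thus $\dir(p',p)=\dir(p,p')+2$, and embeddings are the injections which preserve $\dir$.

A \emph{frame} is a sequence of points $p_1,p_2,\ldots$ for which there are periodic sequences $\tau_k$ and $\tau'_k$ in $\ZZ/4\ZZ$, with $\tau_k\neq\tau'_k$ for all $k$, such that
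$$\dir(p_j,p_k)=\begin{cases}\tau_k&\text{if }j\leq k-2,\\ \tau'_k&\text{if }j=k-1.\end{cases}$$
This definition is modeled on the proper pin sequences of Brignall, Huczynska and Vatter~\cite{BHV08}. Let $q$ be the least period of the sequence of pairs $(\tau_k,\tau'_k)$. The pattern formed by finitely many of the points is unchanged when a multiple of $q$ is added to their indices, so we may let the indices range over all integers. Call an interval of indices \emph{long} if it has at least $20q$ elements.

Our first observation distinguishes the points which precede part of a frame from those which follow it.

\begin{Lem}
\label{sides}
For any index $m$, among any $q$ consecutive indices there is a $j$ with $\tau_j+2\neq\tau_m$.
\end{Lem}

\begin{proof}
Take $j\equiv m\pmod q$.
\end{proof}

\begin{Lem}
\label{separate}
If $[a,c]$ is long and $a\leq j<k\leq c$, then some third index $\ell\in[a,c]$ satisfies $\dir(p_\ell,p_j)\neq\dir(p_\ell,p_k)$.
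\end{Lem}

\begin{proof}
If $k<c$, take $\ell=k+1$. Suppose $k=c$. If $j\geq a+2$, then $p_{j-1}$ and $p_{j-2}$ have the same direction to $p_c$ and different directions to $p_j$, so one of them will do. If $j\leq a+1$, then every $\ell\in[a+3,a+q+2]$ has $\dir(p_\ell,p_j)=\tau_\ell+2$ and $\dir(p_\ell,p_c)=\tau_c$. Now apply Lemma~\ref{sides}.
\end{proof}

\begin{Lem}
\label{translate}
Let $[a,c]$ be long, and let $f:[a,c]\to\ZZ$ be an injection with $\dir(p_{f(j)},p_{f(k)})=\dir(p_j,p_k)$ for all $j\neq k$. Then $f$ is translation by a multiple of $q$.
\end{Lem}

\begin{proof}
Let $m=f(k)$ be the largest value of $f$, and put $t=m-k$. We have $\dir(p_j,p_k)=\tau_m$ for all $j\neq k$, with the possible exception of one index satisfying $f(j)=m-1$. For $j\geq k+2$ this direction is $\tau_j+2$. If there were $2q$ such indices, then $q$ consecutive ones would avoid the exception, contrary to Lemma~\ref{sides}. Therefore $k\geq c-2q$.

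We now work downward from $k$. Suppose $a<j\leq k$ and $f$ is translation by $t$ on $[j,k]$. All other values of $f$ are then less than $j+t$. If $\tau_j=\tau_{j+t}$, then $\dir(p_{j-1},p_j)=\tau'_j$ differs from $\tau_{j+t}$. This forces $f(j-1)=j+t-1$ and $\tau'_j=\tau'_{j+t}$, so the translation extends by one step.

The equality $\tau_j=\tau_{j+t}$ does hold when $j\geq a+3$, because at least one of $f(a)$ and $f(a+1)$ is at most $j+t-2$. Hence $f$ is translation by $t$ on $[a+2,k]$, and $(\tau_j,\tau'_j)=(\tau_{j+t},\tau'_{j+t})$ for $j\in[a+3,k]$. This interval has at least $q$ elements, so $t$ is a multiple of $q$. Now $\tau_j=\tau_{j+t}$ for every $j$, and the translation extends to $[a,k]$.

Finally, suppose $k<c$. Then $f(c)<a+t$. For $j\in[a+1,a+q]$ we get
$$\tau_c=\dir(p_j,p_c)=\dir(p_{j+t},p_{f(c)})=\tau_j+2,$$
which contradicts Lemma~\ref{sides}. So $k=c$.
\end{proof}

Let $v$ be a word in the letters $1$ and $2$ occupying the positions $[x_0,x_1]$. Define the permutation $\pi(v)$ by taking the points $p_k$ for $k\in[qx_0,qx_1]$, and replacing $p_{qx}$ by two very close points in increasing position whenever $v(x)=2$. The one or two points coming from $p_k$ form \emph{site $k$}, which we call \emph{single} or \emph{double} accordingly.

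Points $z_a,\ldots,z_c$ of a permutation $\lambda$ form a \emph{copy} of $[a,c]$ if $\dir(z_j,z_k)=\dir(p_j,p_k)$ for all $j\neq k$. A further point of $\lambda$ is a \emph{twin} of $z_k$ if it can replace $z_k$ in this copy.

\begin{Prop}
\label{rigid}
Let $z_a,\ldots,z_c$ be a copy of a long interval in $\lambda$. For every embedding of $\lambda$ into $\pi(v)$, there is an integer $d$ such that each $z_k$, together with any twin of $z_k$, is sent to site $k+qd$. No other point of $\lambda$ is sent to that site.
\end{Prop}

\begin{proof}
By Lemma~\ref{separate}, the $z_k$ are sent to distinct sites. Lemma~\ref{translate} then gives $d$. Replacing $z_k$ by a twin gives another copy, and its value of $d$ is the same because the other points have not changed. Conversely, any other point sent to the same site as $z_k$ is a twin of $z_k$.
\end{proof}

With the words of Section~\ref{words}, set
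$$\pi=\pi(w),\qquad \sigma_S=\pi(v_S),\qquad \sigma=\sigma_\emptyset.$$
Now let $\Omega$ be the set of all sites of $\pi$, and form $\pi_T$ by deleting one point from each site in $T$. An embedding into $\pi$ \emph{fills} a site if it uses all of its points. The two points of a double site are interchangeable, so $\lambda\leq\pi_T$ exactly when some embedding of $\lambda$ fills no site of $T$.

By Proposition~\ref{rigid}, every embedding of $\sigma_S$ into $\pi$ translates the sites by $qd$ for some $d\in J(S)$, and every such $d$ occurs. We again call $d$ the \emph{shift} of the embedding, and call the interval of sites it meets its \emph{window}. Every window contains all the double sites of $\pi$. The windows of the shifts $0$ and $s$ cover $\Omega$, and these two shifts together fill all the double sites by Lemma~\ref{sets}(2). Thus Lemma~\ref{nerve} applies to $\Gamma(\sigma_S)$.

The interval $[\sigma,\pi]$ contains many permutations which do not come from words, since sites outside a window can be deleted in any order. The next proposition shows that they contribute nothing to the last sum in~(\ref{identity}).

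\begin{Prop}
\label{otherperms}
If $\sigma\leq\lambda<\pi$ and $\lambda$ is not one of the permutations $\sigma_S$, then $\Gamma(\lambda)$ is a cone.
\end{Prop}

\begin{proof}
As before, suppose that every site is filled by some embedding of $\lambda$. Fix an occurrence of $\sigma$ in $\lambda$, and choose a point $z_k$ from each of its sites. Each embedding of $\lambda$ restricts to an embedding of $\sigma$, and so has a shift. Let $I\subseteq[0,s]$ be the set of these shifts.

Take an embedding, of shift $d_0$, which fills the double site $0$. That site lies in the window, so the points sent to it are some $z_k$ and a twin of $z_k$. An embedding of shift $d$ sends both points to site $q(d-d_0)$, and therefore $d-d_0\in W$. The same argument applies to the double site $90bq$. Lemma~\ref{sets}(4) leaves two cases.

First suppose $|I|=1$. For an embedding $\eta$ of $\lambda$, let $C(\eta)$ be the largest interval of sites which contains the window and consists of sites met by $\eta$. Extend the $z_k$ to a copy of $C(\eta)$ by choosing a point sent to each of its other sites. Any other embedding $\eta'$ sends the $z_k$ to the same sites as $\eta$ does. By Proposition~\ref{rigid}, the same is then true of every point which $\eta$ sends into $C(\eta)$. So $C(\eta)\subseteq C(\eta')$, and by symmetry the two intervals are equal. If this common interval were smaller than $\Omega$, a site next to it would be met by no embedding. Hence it is $\Omega$, and all embeddings use the same number of points from each site. They all fill every site, which gives $\lambda=\pi$, a contradiction.

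Now suppose there are embeddings $\eta_0$ and $\eta_s$ with shifts $0$ and $s$. Assume some point $z$ of $\lambda$ is neither one of the $z_k$ nor a twin of one. Both embeddings send $z$ outside their windows. So $\eta_0$ sends $z$ to a site $m$ after its window, while $\eta_s$ sends $z$ to a site before its window. For every $z_k$ except the first and last, we find $\dir(z_k,z)=\tau_m$ from $\eta_0$ and $\dir(z_k,z)=\tau_k+2$ from $\eta_s$. This contradicts Lemma~\ref{sides}. Therefore $\lambda=\pi(v)$ for a word $v$ on the positions $B$. The positions of the $2$'s of $v$ include $X$ and lie in $W\cap(W-s)=V$. So $\lambda=\sigma_S$ for some $S$, again a contradiction.
\end{proof}

\begin{Thm}
\label{permthm}
For any frame, the permutations $\sigma$ and $\pi$ satisfy
$$\mu(\sigma,\pi)=\tchi(K)+(-1)^r(R+3),\qquad\text{where } r=|\pi|-|\sigma|.$$
The group $\tH_i(\Delta(\sigma,\pi))$ is isomorphic to $\tH_{i-4}(K)$ for $i\neq r-2$, and to $\ZZ^{R+3}$ for $i=r-2$. Consequently, if a class contains all the permutations $\pi(v)$ for some frame, then computing $\mu$ on it is \#P-hard, and every finitely generated abelian group is a homology group of one of its intervals.
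\end{Thm}

\begin{proof}
We check the hypotheses of Proposition~\ref{tool}. By Proposition~\ref{rigid}, an embedding of $\sigma_S$ into $\sigma_{S'}$ sends each site to the site with the same index. Hence $\sigma_S\leq\sigma_{S'}$ exactly when $S\subseteq S'$, and every permutation between $\sigma$ and $\sigma_O$ is some $\sigma_S$. This is hypothesis (1). Lemma~\ref{nerve} and Proposition~\ref{otherperms} give (2) and (3).

If $\pi_T=\sigma$, then for some shift $d\in J(\emptyset)$ the set $T$ consists of the sites outside the window and the double sites $qx$ with $x\notin X+d$. Conversely, each shift gives such a set, because all sites outside its window are single. There are therefore $|J(\emptyset)|=R+3$ such sets. Each has size $r\geq s\geq|O|+4$, which gives (4). The formulas now follow from Proposition~\ref{tool} and Lemma~\ref{complex}.

For a fixed frame, $\sigma$ and $\pi$ can be constructed from the facets of $K$ in polynomial time. So hardness follows from Theorem~\ref{euler}. Finally, every finitely generated abelian group is $\tH_1(K)$ for some finite complex $K$.
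\end{proof}

\section{Principal Permutation Classes}
\label{classes}

Two frames will be enough. Both are familiar from the study of infinite antichains of permutations, where they are known as the increasing oscillation and the Widdershins spiral~\cite{Mu02}.

\begin{Lem}
\label{oscillation}
The points $p_k=(k+(-1)^k,\ k-(-1)^k)$ form a frame for which every $\pi(v)$ avoids $321$.
\end{Lem}

\begin{proof}
Both coordinates of $p_k-p_j$ are positive when $j\leq k-2$. The difference $p_k-p_{k-1}$ is $(3,-1)$ for even $k$ and $(-1,3)$ for odd $k$. So this is a frame with $\tau_k=0$ and $q=2$. The even sites of $\pi(v)$ form an increasing sequence, and so do the odd sites. A union of two increasing sequences avoids $321$.
\end{proof}

\begin{Lem}
\label{spiral}
Let $p_k$ be the point $(k,k+2)$ rotated counterclockwise about the origin through $k$ quarter turns. These points form a frame for which every $\pi(v)$ avoids $2143$, $2413$ and $3412$.
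\end{Lem}

\begin{proof}
Rotate the plane so that $p_k$ returns to $(k,k+2)$. For $1\leq j<k$, the point $p_j$ moves to
$$(j,\,j+2),\qquad(j+2,\,-j),\qquad(-j,\,-j-2)\qquad\text{or}\qquad(-j-2,\,j)$$
according as $k-j$ is $0$, $1$, $2$ or $3$ modulo $4$. The point $(k,k+2)$ is northeast of this point when $j\leq k-2$, and northwest of it when $j=k-1$. So we have a frame with $\tau_k=k$ and $\tau'_k=k+1$ modulo $4$, and $q=4$.

The even sites of $\pi(v)$, which include the double sites, form an increasing sequence. The odd sites form a decreasing sequence. Neither $2143$ nor $3412$ is the union of an increasing and a decreasing sequence, so both are avoided.

Suppose $2413$ occurs in $\pi(v)$. This pattern is \emph{simple}: for any two or three of its points, some other point has different directions to two of them. Hence the occurrence uses four distinct sites $j_1<j_2<j_3<j_4$. Applying simplicity to the first two points gives $j_3=j_2+1$, and applying it to the first three gives $j_4=j_3+1$. Adding $1$ to all the indices rotates a pattern through a quarter turn, and $2413$ is fixed by this rotation. So $2413$ is the pattern of $p_4,p_5,p_6,p_7$ or of $p_3,p_5,p_6,p_7$, according as $j_1=j_2-1$ or not. But
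$$p_3=(5,-3),\quad p_4=(4,6),\quad p_5=(-7,5),\quad p_6=(-6,-8),\quad p_7=(9,-7),$$
and the two patterns are $3142$ and $4132$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of the seven listed patterns is contained in both $2413$ and $3142$. For these $\beta$, the class $\Av(\beta)$ consists of separable permutations, and Theorem~\ref{known} applies.

By Lemmas~\ref{oscillation} and~\ref{spiral}, the conclusions of Theorem~\ref{permthm} hold for $\Av(321)$ and for $\Av(2143,2413,3412)$. Reversal is an automorphism of the pattern poset, so they also hold for $\Av(123)$ and $\Av(3142)$. They therefore hold for $\Av(\beta)$ whenever $\beta$ contains one of
$$123,\quad 321,\quad 2143,\quad 2413,\quad 3142,\quad 3412.$$
By the Erd\H{o}s--Szekeres theorem, every permutation of length at least $5$ contains $123$ or $321$. The permutations of length $4$ which contain neither are the last four in this list. The only permutations left are the seven in the statement.
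\end{proof}

\section{Open Problems}
\label{open}

\subsection{The Principal M\"obius Function}
Our reduction uses a long permutation $\sigma$ to make all embeddings rigid. It says nothing about $\mu(1,\pi)$, for which short patterns also contribute to~(\ref{identity}). Does the classification in Theorem~\ref{main} remain true when the lower endpoint is fixed to be $1$? The first case to decide is $\Av(321)$.

\subsection{Classes Without Frames}
Theorem~\ref{permthm} applies to many classes which are not principal, but it requires a frame whose points can be doubled. The permutations with at most one descent form a class which is not contained in the separable permutations and is closely tied to subword order. Can $\mu$ be computed in polynomial time on the permutations with at most $k$ descents, for each fixed $k$?

\appendix
\section{The Homology Computation}
\label{homology}

Here we finish the proof of Proposition~\ref{tool}. The method is the usual one for poset fiber theorems; see~\cite{Qu78,BWW05}.

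Write $\Delta=\Delta(u,w)$. For $p\geq0$ and $t\geq-1$, let $D_{p,t}$ be the free abelian group on the pairs consisting of a chain $y_0<\cdots<y_p$ in $(u,w)$ and a $t$-dimensional face $T$ of $\Gamma(y_p)$. Since $\Gamma(y_p)\subseteq\Gamma(y_{p-1})$, the boundary maps of the chain and of the face make this a double complex. Let $D$ be its total complex. We compute the homology of $D$ in two ways.

First fix the chain. The resulting complex computes the reduced homology of $\Gamma(y_p)$. By hypotheses (2) and (3), this vanishes unless $y_p=v_S$ with $S\notin L$. In that case it is $\ZZ$ in degree $0$, generated by the difference of the two distinguished sites. The inclusion maps preserve this generator, and every such chain lies in $(u,v_O]$. So $D$ has the homology of the order complex of $(u,v_O]$ relative to the subcomplex of chains ending in some $v_S$ with $S\in L$. The former is a cone and the latter is the barycentric subdivision of $L$. Therefore
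\begin{equation}
\label{total}
H_i(D)\cong\tH_{i-1}(L).
\end{equation}

Next fix the face $T$. The terms with $T=\emptyset$ form a subcomplex of $D$, which is the chain complex of $\Delta$ with degrees lowered by $1$. For $T\neq\emptyset$ we obtain the chains of $(u,w_T]$. This poset has a maximum element if $u<w_T$ and is empty otherwise. So the quotient of $D$ by that subcomplex has the homology of the simplicial complex $E=\{T:u<w_T\}$. Together with~(\ref{total}), this gives a long exact sequence
$$\cdots\to\tH_{i-1}(L)\to H_i(E)\to H_i(\Delta)\to\tH_{i-2}(L)\to H_{i-1}(E)\to\cdots.$$

The $j$ sets with $w_T=u$ are facets of $\Gamma(u)$. Indeed, a larger face $T'$ would also satisfy $w_{T'}=u$, contrary to hypothesis (4). Thus $E$ is obtained from the acyclic complex $\Gamma(u)$ by removing $j$ facets of dimension $r-1$. Its reduced homology is $\ZZ^j$ in degree $r-2$ and zero elsewhere.

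Since $L$ has a vertex and $r\geq|O|+4$, we have $\tH_i(L)=0$ for $i<0$ and for $i\geq r-4$. The exact sequence now shows that $\Delta$ is connected, that $H_{r-2}(\Delta)\cong\ZZ^j$, and that $H_i(\Delta)\cong\tH_{i-2}(L)$ for all other $i\geq1$.\qed

\end{document}
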